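\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bt{\mathbf{t}}

\title[The $k$-binomial complexity of the Thue--Morse word]{A short computation of the $k$-binomial complexity of the Thue--Morse word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-binomial complexity of an infinite word counts its factors of each length, two factors being identified when every word of length at most $k$ occurs in both equally often as a subsequence. Lejeune, Leroy and Rigo determined this function for the Thue--Morse word. We give a short and self-contained proof of their theorem, for all $k$ and all lengths. The proof compares two factors through a single number, the multiplicity of the root $1$ in the difference of their generating polynomials. An averaging argument shows that two distinct factors can be desubstituted together whenever this multiplicity is at least $2$, and each desubstitution lowers it by exactly one.
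\end{abstract}

\maketitle

\section{Introduction}

The Thue--Morse word $\bt=01101001\cdots$ is obtained by iterating the morphism $\varphi:0\mapsto 01$, $1\mapsto 10$ on the letter $0$. Its oldest known property goes back to Prouhet: in the prefix of length $2^k$, the positions of the $0$'s and those of the $1$'s have the same power sums up to degree $k-1$; see \cite{AS99}. Ochsenschl\"ager \cite{Och} found a non-commutative counterpart: the words $\varphi^k(0)$ and $\varphi^k(1)$ contain each word of length at most $k$ equally often as a subsequence.
\medskip

Two words related in this way are called $k$-binomially equivalent. Rigo and Salimov \cite{RS} introduced the corresponding complexity function and proved that it is bounded for $\bt$. Its exact value, recalled in Theorem~\ref{the:main}, was found by Lejeune, Leroy and Rigo \cite{LLR}. Their proof develops a calculus for the subwords of iterated images by $\varphi$, treats $k=2$ separately, describes the factors having several desubstitutions, and then separates the non-equivalent factors by a long case analysis.
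\medskip

Later work clarified the structure of the answer. Rigo, Stipulanti and Whiteland \cite{RSW}, building on \cite{LLR}, studied the words $\varphi^k(\mathbf{y})$ and counted classes by means of abelian Rauzy graphs. L\"u, Chen, Wen and Wu \cite{LCWW} settled the case $k=2$ for the generalized Thue--Morse words. Golafshan, Rigo and Whiteland \cite{GRW} did so for all $k$, which yields a second proof of Theorem~\ref{the:main}. It proceeds by induction from the case $k=2$ and relies on recognizability and on explicit differences of binomial coefficients. The description of the classes that we use is, up to notation, the one in \cite[Section~2]{GRW}, and our final count follows the scheme of \cite{RSW,GRW}.
\medskip

In these proofs, the hard part is to show that factors of different shapes are not equivalent. Our contribution is a short argument for this step, based on the observation that Prouhet's power sums already separate all the classes. We handle these sums through a polynomial in one variable, on which $\varphi$ acts in a transparent way. Everything then reduces to Lemma~\ref{lem:key}, which says in essence that a sequence whose mean equals its maximum is constant. The argument is the same for every $k$ and for short and long factors. It requires no difference of binomial coefficients to be evaluated and no separate study of recognizability. The references serve only to give credit: no result from them is assumed.
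\medskip

Section~\ref{sec:basics} fixes the notation, states the theorem and proves two known facts. Section~\ref{sec:poly} introduces the polynomial, and Section~\ref{sec:cut} contains the averaging argument. We describe the equivalence classes in Section~\ref{sec:types} and count them in Section~\ref{sec:count}.

\section{Basics}\label{sec:basics}

All words are over $A=\{0,1\}$, their letters are indexed from $0$, and $\varepsilon$ is the empty word. We write $\bt=t_0t_1\cdots$ and $\bt_{[i,j)}=t_i\cdots t_{j-1}$. Since $\varphi(\bt)=\bt$, we have $t_{2q}=t_q$, $t_{2q+1}=1-t_q$ and $\varphi^\ell(\bt_{[i,j)})=\bt_{[2^\ell i,2^\ell j)}$. Note that $\varphi^\ell(a)$ begins with the letter $a$.

\subsection{Binomial equivalence}

We denote by $\binom{u}{x}$ the number of occurrences of $x$ as a subsequence of $u$. For $k\ge1$, we write $u\sim_k v$ if $\binom{u}{x}=\binom{v}{x}$ whenever $|x|\le k$. Thus $u\sim_1v$ means that $v$ is a rearrangement of $u$. Splitting an occurrence of $x$ in $uv$ gives
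\begin{equation}\label{eq:split}
\binom{uv}{x}=\sum_{x=yz}\binom{u}{y}\binom{v}{z}.
\end{equation}
Hence $\sim_k$ is compatible with concatenation. Moreover, $pu\sim_k pv$ implies $u\sim_k v$. Indeed, by \eqref{eq:split}, $\binom{pu}{x}-\binom{u}{x}$ depends only on $p$ and on the $\binom{u}{z}$ with $|z|<|x|$, so one can argue by induction on $|x|$.

\subsection{The theorem}

Let $p_\bt(n)$ be the number of factors of $\bt$ of length $n$, and let $b_{\bt,k}(n)$ be the number of their classes modulo $\sim_k$.

\begin{theorem}[Lejeune, Leroy and Rigo \cite{LLR}]\label{the:main}
Let $k\ge1$. If $n\le 2^k-1$, then $b_{\bt,k}(n)=p_\bt(n)$. If $n\ge2^k$, then
$$b_{\bt,k}(n)=\begin{cases}3\cdot2^k-3,&\text{if } n\equiv0\pmod{2^k};\\ 3\cdot 2^k-4,&\text{otherwise.}\end{cases}$$
\end{theorem}

\subsection{Two known facts}

The first lemma is a form of Ochsenschl\"ager's result \cite{Och,LLR}. The commutation argument below is the easy half of \cite[Theorem~3.5]{Whi}.

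\begin{lemma}\label{lem:och}
Let $k\ge1$. If $w\sim_1w'$, then $\varphi^{k-1}(w)\sim_k\varphi^{k-1}(w')$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. For $k\ge2$, the induction hypothesis shows that $u=\varphi^{k-1}(0)=\varphi^{k-2}(01)$ and $v=\varphi^{k-1}(1)=\varphi^{k-2}(10)$ satisfy $u\sim_{k-1}v$. For $1\le|x|\le k$, expand $\binom{uv}{x}$ and $\binom{vu}{x}$ by \eqref{eq:split}. The terms where $y$ and $z$ are both non-empty agree, and the other two add up to $\binom ux+\binom vx$ in both sums. So $uv\sim_k vu$. This suffices, because $w'$ is obtained from $w$ by exchanges of adjacent letters.
\end{proof}

Versions of the second lemma appear in \cite{CW,LLR}.

\begin{lemma}\label{lem:pairs}
For every $m\ge1$, the pair $(t_q,t_{q+m})$ takes all four values in $A\times A$ as $q$ ranges over $\mathbb{N}$. If $m\ge2$, this remains true when the parity of $q$ is prescribed.
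\end{lemma}

\begin{proof}
For $m=1$, look at the prefix $0110100$. Let $m\ge2$ and $c\in\{0,1\}$, and write $c+m=2m'+c'$ with $c'\in\{0,1\}$. Then $1\le m'<m$ and, modulo $2$,
$$(t_{2q+c},\,t_{2q+c+m})\equiv(t_q+c,\;t_{q+m'}+c').$$
By induction on $m$, the right-hand side takes all four values.
\end{proof}

\section{The polynomial of a word and its image by $\varphi$}\label{sec:poly}

Let $\sigma(u)$ be the number of $0$'s in $u$ minus the number of $1$'s. In particular, $\sigma(0)=1$ and $\sigma(1)=-1$.

\begin{definition}
For a word $u=u_0\cdots u_{n-1}$, set $P_u(X)=\sum_{r=0}^{n-1}\sigma(u_r)X^r$. If $|u|=|v|$, we let $\nu(u,v)$ be the multiplicity of $1$ as a root of $P_u-P_v$, with $\nu(u,u)=\infty$.
\end{definition}

\begin{example}
We have $P_{0110}=-P_{1001}=(1-X)(1-X^2)$, so $\nu(0110,1001)=2$.
\end{example}

The next lemma is classical. Its second item underlies the usual proof of Prouhet's theorem, and its third item is the starting point of \cite{KR,Sco} on the reconstruction of a word from its subsequences.

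\begin{lemma}\label{lem:nu}
Let $u,v$ be words of the same length.
\begin{enumerate}[\rm(a)]
\item For all words $p,s$, we have $\nu(pus,pvs)=\nu(u,v)$.
\item We have $\nu(\varphi(u),\varphi(v))=\nu(u,v)+1$.
\item If $u\sim_kv$, then $\nu(u,v)\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) follows from $P_{pus}-P_{pvs}=X^{|p|}(P_u-P_v)$. Item (b) follows from $P_{\varphi(u)}(X)=(1-X)P_u(X^2)$, since substituting $X^2$ for $X$ preserves the multiplicity of the root~$1$. For (c), note that $\binom re$ subsequences of length $e+1$ end at position $r$. So the coefficient of $Y^e$ in $P_u(1+Y)$ is
$$\sum_r\sigma(u_r)\binom re=\sum_{x\in A^e}\left[\binom{u}{x0}-\binom{u}{x1}\right].$$
If $u\sim_k v$ and $e<k$, this number is the same for $u$ and $v$.
\end{proof}

\section{Cutting occurrences of factors}\label{sec:cut}

We cut occurrences rather than factors, so that no question of uniqueness arises. View $\bt$ as a sequence of blocks of length $2^\ell$, where $\ell\ge0$. As in the numeration of Dumont and Thomas \cite{DT}, we record the part of the current block that precedes position $i$:
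$$\rho_\ell(i)=\bt_{[2^\ell q,\,i)},\qquad\text{where } q=\lfloor i/2^\ell\rfloor.$$
This is the prefix of $\varphi^\ell(t_q)$ of length $i\bmod 2^\ell$. Directly from the definition, $\rho_0(i)=\varepsilon$ and
\begin{equation}\label{eq:rho}
\rho_{\ell+1}(i)=\varphi^\ell\bigl(\rho_1(\lfloor i/2^\ell\rfloor)\bigr)\,\rho_\ell(i).
\end{equation}

\begin{definition}[Cut of order $\ell$]
The \emph{cut of order $\ell$} of the occurrence $u=\bt_{[i,i+n)}$ is the triple $(p,w,s)$ given by
$$p=\rho_\ell(i),\qquad w=\bt_{[\lfloor i/2^\ell\rfloor,\,\lfloor (i+n)/2^\ell\rfloor)},\qquad s=\rho_\ell(i+n).$$
It satisfies $|w|\ge\lfloor n/2^\ell\rfloor$ and
\begin{equation}\label{eq:cut}
p\,u=\varphi^\ell(w)\,s.
\end{equation}
\end{definition}

Let $h(i)=\sigma(\bt_{[0,i)})$. Since $\sigma(01)=\sigma(10)=0$, we have
\begin{equation}\label{eq:h}
h(2q)=0\qquad\text{and}\qquad h(2q+1)=\sigma(t_q)=-\sigma(t_{2q+1}).
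\end{equation}
Thus $h(i)$ determines $\rho_1(i)$: the values $0,1,-1$ correspond to the words $\varepsilon,0,1$ respectively.

The following lemma is the heart of the proof. A related use of bounded imbalance shows that distinct factors of a Sturmian word are never $2$-binomially equivalent \cite{RS}; see also \cite{Viv}.

\begin{lemma}[Averaging lemma]\label{lem:key}
Let $u=\bt_{[i,i+n)}$ and $v=\bt_{[j,j+n)}$, where $u\neq v$ or $n\ge4$. If $\nu(u,v)\ge2$, then $\rho_1(i)=\rho_1(j)$ and $\rho_1(i+n)=\rho_1(j+n)$.
\end{lemma}

\begin{proof}
Set $d(r)=h(i+r)-h(j+r)$ for $0\le r\le n$. We must prove that $d(0)=d(n)=0$. The increments $c_r=d(r+1)-d(r)=\sigma(u_r)-\sigma(v_r)$ are the coefficients of $P_u-P_v$. As $1$ is a multiple root, we have $\sum c_r=\sum rc_r=0$. Therefore
$$d(n)=d(0)\qquad\text{and}\qquad\sum_{r=0}^{n}\bigl(d(r)-d(0)\bigr)=\sum_{r=0}^{n-1}(n-r)c_r=0.$$
In particular, $d(0)$ is the mean value of $d$.

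Suppose that $d(0)\ne0$. The values of $d$ lie in $[-2,2]$, and they all have the same parity because the $c_r$ are even. Hence $|d(r)|\le|d(0)|$ for all $r$. The mean of $d$ is then its maximum or its minimum, so $d$ is constant.

It follows that $u=v$, and thus $n\ge4$. By \eqref{eq:h}, one of $i,j$ is odd since $d(0)\neq0$, and the other is even since $d(1)\neq0$. By symmetry, we may assume that $i=2q+1$ and that $j$ is even. Then $d(0)=d(2)=d(4)$ reads $t_q=t_{q+1}=t_{q+2}$. This is impossible, as any three consecutive letters of $\bt$ contain a block $01$ or $10$.
\end{proof}

\section{The type of an occurrence}\label{sec:types}

\begin{definition}[$k$-type]
Let $k\ge1$. If an occurrence has the cut $(p,w,s)$ of order $k-1$, its \emph{$k$-type} is the triple $(p,\sigma(w),s)$.
\end{definition}

\begin{example}
The occurrences
$$\bt_{[15,26)}=0\;1001\;0110\;01\qquad\text{and}\qquad\bt_{[39,50)}=0\;0110\;1001\;01$$
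have the cuts $(011,010,01)$ and $(011,001,01)$ of order $2$. They share the $3$-type $(011,1,01)$.
\end{example}

\begin{theorem}\label{the:types}
Let $k\ge1$, $u=\bt_{[i,i+n)}$ and $v=\bt_{[j,j+n)}$, where $u\ne v$ or $n\ge2^k$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $u\sim_kv$;
\item $\nu(u,v)\ge k$;
\item the two occurrences have the same $k$-type.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Lemma~\ref{lem:nu}(c).

Assume (ii). We show by induction on $\ell=0,\ldots,k-1$ that the two cuts of order $\ell$ have the form $(p,w,s)$ and $(p,w',s)$, with the same $p$ and the same $s$. For $\ell=0$, this holds with $p=s=\varepsilon$. Whenever it holds for some $\ell$, equation~\eqref{eq:cut} gives
$$pu=\varphi^\ell(w)s\qquad\text{and}\qquad pv=\varphi^\ell(w')s.$$
So $|w|=|w'|$ and, by Lemma~\ref{lem:nu}(a) and (b),
\begin{equation}\label{eq:drop}
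\nu(w,w')=\nu(u,v)-\ell\ge k-\ell.
\end{equation}
Suppose that $\ell\le k-2$, so that $\nu(w,w')\ge2$. If $u\ne v$, then $w\ne w'$. If $n\ge2^k$, then $|w|\ge4$. In both cases, Lemma~\ref{lem:key} applies to the occurrences of $w$ and $w'$ that define the cuts, and it yields
$$\rho_1(\lfloor i/2^\ell\rfloor)=\rho_1(\lfloor j/2^\ell\rfloor)\qquad\text{and}\qquad\rho_1(\lfloor (i+n)/2^\ell\rfloor)=\rho_1(\lfloor (j+n)/2^\ell\rfloor).$$
By \eqref{eq:rho}, the claim holds for $\ell+1$. This completes the induction. For $\ell=k-1$, inequality~\eqref{eq:drop} gives $P_w(1)=P_{w'}(1)$, that is, $\sigma(w)=\sigma(w')$. This proves (iii).

Assume (iii), and let $(p,w,s)$ and $(p,w',s)$ be the cuts of order $k-1$. We have $\sigma(w)=\sigma(w')$, and $|w|=|w'|$ by \eqref{eq:cut}, so $w\sim_1w'$. By Lemma~\ref{lem:och},
$$pu=\varphi^{k-1}(w)s\sim_k\varphi^{k-1}(w')s=pv.$$
Cancelling $p$ gives (i).
\end{proof}

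\begin{remark}
The equivalence of (i) and (ii) says that two factors of $\bt$ of the same length are $k$-binomially equivalent exactly when the positions of their $1$'s have the same power sums of degrees $0,\ldots,k-1$. We have not found this statement in the literature. It fails for arbitrary words: $u=0101010101$ and $v=1000101110$ both have the power sums $5,25,165$, but $\binom{u}{011}=20$ and $\binom{v}{011}=21$.
\end{remark}

\section{The $k$-binomial complexity of $\bt$}\label{sec:count}

Fix $k\ge1$ and set $N=2^{k-1}$. We begin with the short factors.

\begin{corollary}\label{cor:short}
If $n\le2^k-1$, then $b_{\bt,k}(n)=p_\bt(n)$.
\end{corollary}

\begin{proof}
Suppose that two distinct factors $u,v$ of length $n<2N$ satisfy $u\sim_kv$. By Theorem~\ref{the:types}, we can write $pu=\varphi^{k-1}(w)s$ and $pv=\varphi^{k-1}(w')s$, where $|p|<N$, $w\sim_1w'$ and $w\ne w'$. From $N|w|\le|p|+n<3N$ we get $|w|\le2$, so $\{w,w'\}=\{01,10\}$. Then $pu$ and $pv$ begin with different letters. Hence $p=\varepsilon$ and $n\ge N|w|=2N$, a contradiction.
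\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Corollary~\ref{cor:short}, we may assume that $n\ge2N$. Theorem~\ref{the:types} then applies to any two occurrences of length $n$. So $b_{\bt,k}(n)$ is the number of $k$-types of the occurrences $\bt_{[i,i+n)}$, $i\in\mathbb{N}$.

Write $i=qN+r$ and $r+n=mN+r'$ with $0\le r,r'<N$. The integers $r'$ and $m\ge2$ depend only on $r$ and $n$. The $k$-type of $\bt_{[i,i+n)}$ is $(p,\delta,s)$, where $p$ is the prefix of length $r$ of $\varphi^{k-1}(t_q)$, $s$ is the prefix of length $r'$ of $\varphi^{k-1}(t_{q+m})$, and $\delta=h(q+m)-h(q)$. Since $|p|=r$, different values of $r$ give different types. We therefore fix $r$ and let $q$ vary.

Set $a=\sigma(t_q)$ and $b=\sigma(t_{q+m})$. If $r>0$, then $p$ and $a$ determine each other. If $r'>0$, the same holds for $s$ and $b$. By \eqref{eq:h}, the value of $\delta$ is given by
$$\begin{array}{c|cc}
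&q\text{ even}&q\text{ odd}\\\hline
m\text{ even}&0&a-b\\
m\text{ odd}&-b&a
\end{array}$$
By Lemma~\ref{lem:pairs}, all four pairs $(a,b)$ occur for each parity of $q$. The sets of values taken by $\delta$ are thus exactly the following:
$$\begin{array}{c|cccc}
(a,b)&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\\hline
m\text{ even}&\{0\}&\{0,2\}&\{0,-2\}&\{0\}\\
m\text{ odd}&\{1,-1\}&\{1\}&\{-1\}&\{1,-1\}
\end{array}$$
Each row yields six triples $(a,\delta,b)$, four pairs $(a,\delta)$ and four pairs $(\delta,b)$. So $r$ contributes $6$ types if $r$ and $r'$ are both non-zero, and $4$ types if exactly one of them is zero. If $r=r'=0$, only $\delta$ matters, and there are $3$ types for $m$ even and $2$ types for $m$ odd.

It remains to sum over $r$. If $N$ does not divide $n$, then $r$ and $r'$ vanish for two different values of $r$, and the total is
$$6(N-2)+4+4=6N-4.$$
If $N$ divides $n$, then $r'=r$ and $m=n/N$. The total is $6(N-1)+3=6N-3$ when $2N$ divides $n$, and $6(N-1)+2=6N-4$ otherwise. Since $2N=2^k$ and $6N=3\cdot2^k$, the theorem follows.
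\end{proof}

\end{document}
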